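# Polylogarithms of every weight from abelian Chern–Simons theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed and Neitzke constructed the dilogarithm from three-dimensional spin Chern–Simons theory with gauge group $\mathbb C^\times$. We show that the same theory constructs $\mathrm{Li}_n$ for every $n$. The construction uses surfaces of genus $\lfloor n/2\rfloor$, and no smaller genus works. We determine which multiples of $\mathrm{Li}_n$ occur in each genus. We prove that Zagier's criterion for a functional equation of $\mathrm{Li}_n$ is equivalent to the existence of a 3-manifold over which certain flat connections extend. We also obtain all multiple polylogarithms in one variable.

## 1. Introduction

Let $B=\mathbb C\setminus\{0,1\}$. On its universal cover $\widetilde B$, with principal branches on a fixed lift of $(0,1)$, put
$$x=\frac{\log z}{2\pi i},\qquad y=\frac{\log(1-z)}{2\pi i},\qquad \ell_k=\frac{\mathrm{Li}_k(z)}{(-2\pi i)^k}.$$
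Thus $\ell_1=y$.

A *family of genus $g$* over a connected manifold $U$ consists of:

- a bundle over $U$ of closed connected spin surfaces $\Sigma$ of genus $g$;
- a $\mathbb C^\times$-bundle with connection on the total space, flat on each fibre;
- a section $\psi$ of the pullback of this $\mathbb C^\times$-bundle over the universal cover $\widetilde U$.

On the fibre over $u\in\widetilde U$, the section $\psi$ turns the connection into a closed 1-form. Write its class as $-2\pi i\,\nu(u)\in H^1(\Sigma;\mathbb C)$. The periods of $\nu$ are the *log-holonomies* of the family.

Spin Chern–Simons theory gives a line bundle $\mathcal L\to U$ with connection, and $\psi$ gives a trivialization $\tau$ of $\mathcal L$ over $\widetilde U$. If $\mathcal L$ is flat, write $\tau=e^{2\pi iL}s$ with $s$ flat. We call $L$ a *potential*; it is unique up to a constant. The family is *exact* if $\mathcal L$ is flat with trivial holonomy, so that $s$ descends to $U$.

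### Previous results

In this language, the main theorem of Freed and Neitzke [FN, §4] gives an exact genus one family over $B$ with $\nu=(x,y)$. Its potential satisfies
$$(2\pi i)^2L=\mathrm{Li}_2(z)+\tfrac12\log z\,\log(1-z)+\text{const}.$$
They derive the five-term relation from a link complement [FN, §5]. Their sequel [FN2] applies the construction to $\mathrm{SL}_2\mathbb C$ invariants, again in weight two. The description of the dilogarithm as a flat section of a line bundle goes back to Bloch, Deligne and Ramakrishnan; see [Ha].

In higher weight, one has Ramakrishnan's monodromy computation and Deligne's variation of Hodge structure [Ha], motivic constructions [BD, DF], Goncharov's period morphisms [Go], and Zickert's holomorphic polylogarithms [Zi]. To my knowledge, no Chern–Simons construction, and no 3-manifold interpretation of functional equations, was known in any weight $n\ge3$.

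### New results

Let $\mathcal P_k$ be the complex span of the functions $x^a$ with $a\le k$ and $x^a\ell_j$ with $a+j\le k$. Call a family *reduced* if no nonzero class in $H_1(\Sigma;\mathbb Z)$ has holonomy identically $1$. Equivalently, $1$ and the $2g$ coordinates of $\nu$ are linearly independent over $\mathbb Q$.

An *$n$-logarithmic family with coefficient $c\ne0$* is an exact reduced family over $B$ with log-holonomies in $\mathcal P_{n-1}$ and potential
$$L\in c\,\ell_n+x\mathcal P_{n-1}+\mathcal P_{n-1}.$$

Let $d(n,g)$ be the greatest common divisor of the numbers $\binom{n-1}{i}$, where $i+j=n-1$ and $0\le i,j\le g$, with the central one ($i=j$) replaced by its half. If there are no such numbers, put $d(n,g)=0$.

**Theorem A.** *Let $n\ge2$. An $n$-logarithmic family of genus at most $g$ and coefficient $c$ exists if and only if $c$ is a nonzero integer multiple of $d(n,g)$.*

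*In the families constructed, the potential normalized by $L\to0$ as $z\to0$ is given by formula (8) below. Both $L-c\ell_n$ and the log-holonomies are explicit rational polynomials in $x,\ell_1,\dots,\ell_{n-1}$.*

For $g=\lfloor n/2\rfloor$ we have $d(n,g)=\frac12\binom{2g}{g}$, and $d(n,n-1)=1$. The family for $\mathrm{Li}_n$ involves only lower weights. So Chern–Simons theory produces all the $\mathrm{Li}_n$ recursively from $\log z$ and $\log(1-z)$, with no undetermined constants.

The case $n=2$ recovers the theorem of Freed and Neitzke. For $n=3$ we get a torus bundle whose monodromy about $z=1$ is a Dehn twist, with
$$\nu=(-x,\ell_2),\qquad (-2\pi i)^3L=\mathrm{Li}_3(z)-\tfrac12\log z\,\mathrm{Li}_2(z).$$

The genus bound needs none of the side conditions in Theorem A.

**Theorem B.** *Let $z\colon U\to B$ be a nonconstant morphism from a smooth connected algebraic curve. Suppose a family of genus $g$ over $U$ has potential $c\ell_n+Q$, where $c\neq0$ is a constant and $Q$ is a polynomial in $x,\ell_1,\dots,\ell_{n-1}$ whose coefficients are single-valued functions on $U$. Then $g\ge\lfloor n/2\rfloor$.*

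Next let $U$ be a smooth connected quasi-projective complex variety. Let $f_1,\dots,f_r\colon U\to B$ be morphisms, with repetitions allowed, and let $\varepsilon_j=\pm1$. Put $E=(\mathcal O(U)^\times/\mathbb C^\times)\otimes\mathbb Q$. Zagier's criterion [Za] for $\sum\varepsilon_j[f_j]$ to be a functional equation of the $n$-logarithm is
$$\sum_j\varepsilon_j\,f_j^{\otimes(n-2)}\otimes\bigl(f_j\otimes(1-f_j)-(1-f_j)\otimes f_j\bigr)=0\quad\text{in }E^{\otimes n}.\tag{$Z_n$}$$

Given a family over $B$, lift each $f_j$ to a map $\widetilde U\to\widetilde B$. Each $u\in\widetilde U$ then gives a flat connection $\eta_u$ on $\Sigma_f=\bigsqcup_j\varepsilon_j\Sigma$, where the sign records the orientation. Fix $u_0\in\widetilde U$.

**Theorem C.** *For each $n\ge2$ there is an $n$-logarithmic family of genus $\lceil n/2\rceil$ such that, for all $U,f_j,\varepsilon_j$, the following are equivalent.*

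*(a) Condition $(Z_n)$ holds.*

*(b) There are a compact spin 3-manifold $W$ with $\partial W=\Sigma_f\sqcup-\Sigma_f$ and an integer $N\ge1$ such that $\eta_u^{\otimes N}\sqcup\eta_{u_0}^{\otimes N}$ extends to a flat connection on $W$ for every $u\in\widetilde U$.*

Chern–Simons theory on $W$ then yields the functional equation, as the link complement yields the five-term relation in [FN]. We do not compute the constant term of the equation.

Finally, let $\mathcal H_k$ be the complex span of the iterated integrals of $dx,dy$ of length at most $k$ on $\widetilde B$. Then $\mathcal H=\bigcup\mathcal H_k$ is the algebra of multiple polylogarithms in one variable.

**Theorem D.** *$\mathcal H$ is the smallest $\mathbb C$-algebra of functions on $\widetilde B$ that contains $x$ and $y$, and contains the potential of an exact family whenever it contains its log-holonomies.*

## 2. The Chern–Simons line of a family

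Let $H=H^1(\Sigma;\mathbb Z)$, with cup product $\omega$. The spin structure gives a quadratic refinement $\sigma\colon H\to\mathbb Z/2$ of $\omega$, and every refinement arises from a spin structure [Jo].

We use the naturality of the theory and two formulas from [FN, Theorem 3.9(vi),(vii)]. The first is
$$\nabla\tau=\pi i\,\omega(\nu,d\nu)\,\tau.\tag{1}$$
Indeed, the connection form is $\frac{i}{4\pi}\int_\Sigma\Theta\wedge d\Theta$, where $\Theta$ is the connection in the trivialization $\psi$. Since $\Theta$ is closed on fibres, Stokes' theorem shows that only its fibrewise cohomology class contributes.

The second describes a change of $\psi$ that replaces $\nu$ by $\nu+m$, with $m\in H$:
$$\tau\longmapsto(-1)^{\sigma(m)}e^{\pi i\,\omega(m,\nu)}\,\tau.\tag{2}$$
The sign in the exponent is the one forced by (1), and it agrees with the transformation law [FN, Theorem 5.1].

By (1), the potentials are the solutions of $dL=\frac12\omega(\nu,d\nu)$. A deck transformation $\gamma$ satisfies $\nu\circ\gamma=A_\gamma\nu+m_\gamma$, where $A_\gamma\in\mathrm{Sp}(H)$ preserves $\sigma$ and $m_\gamma\in H$. By (2),
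$$L\circ\gamma=L+\tfrac12\omega(m_\gamma,A_\gamma\nu)+\tfrac12\sigma(m_\gamma)+\chi_\gamma\pmod{\mathbb Z},\tag{3}$$
where $e^{-2\pi i\chi_\gamma}$ is the constant $(s\circ\gamma)/s$. The family is exact if and only if $\chi_\gamma\in\mathbb Z$ for a set of generators.

The deck group $\Gamma$ of $\widetilde B$ is free on the positive loops $\gamma_0,\gamma_1$ about $0$ and $1$.

**Lemma 1.** *Let $(H,\omega,\sigma)$ be a unimodular symplectic lattice with a quadratic refinement. Let $\nu\colon\widetilde B\to H\otimes\mathbb C$ be smooth, with $\nu\circ\gamma_i=A_i\nu+m_i$ for $i=0,1$, where $A_i\in\mathrm{Sp}(H)$ preserves $\sigma$ and $m_i\in H$. Then these data come from a family over $B$.*

*Proof.* Realize $(H,\omega,\sigma)$ by a spin surface $\Sigma$. The mapping class group surjects onto $\mathrm{Sp}(H)$, so there are diffeomorphisms $\phi_i$ with $\phi_i^*=A_i^{-1}$. They preserve $\sigma$, so they lift to the spin structure. Since $\Gamma$ is free, this defines an action on $\widetilde B\times\Sigma$.

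Choose closed 1-forms representing a basis of $H$. Use them to put a fibrewise connection $\Theta$ of class $-2\pi i\nu$ on the trivial bundle. On each fibre, $\gamma_i^*\Theta-\Theta$ is closed with periods in $2\pi i\mathbb Z$. So it equals $dh_i/h_i$ for a unique function $h_i$ equal to $1$ at a base point of $\Sigma$, and $h_i$ depends smoothly on the fibre.

The $h_i$ lift the two generators, hence all of $\Gamma$, to bundle automorphisms preserving $\Theta$. Pass to the quotient, and extend the fibrewise connection to a connection by a partition of unity. ∎

## 3. Monodromy

On polynomials in $t$, put $(Th)(t)=h(t-1)$ and $\Delta=T^{-1}-1$. Let $e_j(t)=\binom tj$, so that $\Delta e_j=e_{j-1}$.

Let $I(h)$ be the primitive of $h(x)\,dy$ on $\widetilde B$ that tends to $0$ as $z\to0$ on the principal branch. If the coefficients of $h$ are functions, extend $I$ linearly over them. Then
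$$I\bigl((t-x)^{k-1}\bigr)=(k-1)!\,\ell_k.\tag{4}$$
This follows by induction from $d\ell_k=-\ell_{k-1}dx$, since both sides vanish as $z\to0$.

The classical monodromy takes the form
$$x\circ\gamma_0=x+1,\quad I(h)\circ\gamma_0=I(T^{-1}h),\qquad x\circ\gamma_1=x,\quad I(h)\circ\gamma_1=I(h)+h(0).\tag{5}$$
For $\gamma_0$, compare differentials and limits at $0$. For $\gamma_1$, take the residue of $h(x)\,dy$ at $z=1$.

Hence every $\gamma\in\Gamma$ acts by
$$x\mapsto x+k,\qquad I(h)\mapsto I(T^{-k}h)+\mu_\gamma(h),\tag{6}$$
where $k\in\mathbb Z$ and $\mu_\gamma$ is an integer combination of evaluations at integers. In particular, $\gamma$ adds to $\ell_j$ a polynomial in $x$ of degree less than $j$. Give $x$ weight $1$ and $\ell_j$ weight $j$. Then $\gamma-1$ lowers the weight of any polynomial in these functions.

The conjugate $\delta_k=\gamma_0^k\gamma_1\gamma_0^{-k}$ fixes $x$ and adds $h(k)$ to $I(h)$.

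For $N\ge1$ define $\zeta_1=\gamma_1^N$ and $\zeta_{k+1}=\gamma_0^N\zeta_k\gamma_0^{-N}\zeta_k^{-1}$. By (5), $\zeta_n$ fixes $x$ and adds $N\bigl((T^{-N}-1)^{n-1}h\bigr)(0)$ to $I(h)$. Therefore
$$\zeta_n\text{ fixes }x,\ell_1,\dots,\ell_{n-1},\qquad \ell_n\circ\zeta_n=\ell_n+N^n.\tag{7}$$

## 4. The construction

The input is a nonzero symmetric polynomial
$$F(s_1,s_2)=\sum_{i,j}F_{ij}\,e_i(s_1)e_j(s_2),\qquad F_{ij}=F_{ji}\in\mathbb Z,\quad F_{00}=0,$$
of total degree at most $n-1$. Let $g$ be its degree in $s_1$. We assume that $F$ has one of two types.

- **Type I.** All $F_{ii}$ are even.
- **Type II.** Here $n=2h+1$, and $F_{ij}=0$ unless $i+j=2h$. The coefficient $F_{hh}$ is odd and all others are even.

**Proposition 2.** *There is an exact reduced family of genus $g$ over $B$, with log-holonomies in $\mathcal P_{n-1}$ and potential*
$$L=\tfrac12I\bigl(F(t-x,t)\bigr)=\tfrac12\sum_{k=1}^n\ell_k\cdot\partial_s^{k-1}F(s,s+x)\big|_{s=0}.\tag{8}$$
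*The coefficient of $\ell_n$ is*
$$c=\tfrac12\sum_{i+j=n-1}F_{ij}\binom{n-1}{i}.\tag{9}$$

*Proof.* The second equality in (8) follows from (4), and (9) is its term $k=n$.

*Step 1: the lattice.* For polynomials $q,r$ of degree at most $g$, put
$$\beta(q,r)=\sum F_{ij}\,(\Delta^{g-i}q)(\Delta^{g-j}r),\qquad\beta_0(q,r)=\beta(q,r)(0).$$
The form $\beta$ is symmetric, and
$$\beta(Tq,Tr)=T\beta(q,r),\qquad \beta\bigl(e_g(t-x'),e_g(t-x'')\bigr)=F(t-x',t-x'').$$
If $q=\sum q_je_j$ and $r=\sum r_je_j$, then $\beta_0(q,r)=\sum F_{ij}q_{g-i}r_{g-j}$.

Define a lattice $P$ and an element $w\in P$ by
$$\text{Type I: }\ P=\bigoplus_{j<g}\mathbb Ze_j,\quad w=0;$$
$$\text{Type II: }\ P=\bigoplus_{j<g-h}\tfrac12\mathbb Ze_j\ \oplus\bigoplus_{g-h\le j<g}\mathbb Ze_j,\quad w=e_{g-h}.$$
In both cases $TP=P$, $Te_g-e_g\in P$ and $\Delta w\in2P$. For $q,r\in P\oplus\mathbb Ze_g$ we also have
$$\beta_0(q,r)\in\mathbb Z,\qquad\beta_0(q,q)\equiv\beta_0(q,w)\pmod 2.\tag{10}$$
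This is immediate in Type I. In Type II, each term $F_{ij}q_{g-i}r_{g-j}$ has at most one half-integral factor, and then $F_{ij}$ is even. Both sides of the congruence are therefore $q_{g-h}$ modulo $2$.

Let $H=P\oplus\mathrm{Hom}(P,\mathbb Z)$, with
$$\omega\bigl((a,\lambda),(a',\lambda')\bigr)=\lambda(a')-\lambda'(a),\qquad\sigma(a,\lambda)=\lambda(a+w)\bmod2.\tag{11}$$

*Step 2: the family.* Define the following functions on $\widetilde B$, where $\deg q\le g$:
$$p=e_g(t-x),\qquad\lambda(q)=I\bigl(\beta(p,q)\bigr),\qquad\nu=(p-e_g,\ \lambda|_P).$$
The function in (8) is $L=\frac12\lambda(e_g)$.

By Vandermonde's identity, the coordinates of $p-e_g$ are $e_1(-x),\dots,e_g(-x)$, up to factors of $2$. Note that $g\le n-1$. For $q\in P$, the polynomial $\beta(p,q)$ has total degree at most $n-2$ in $(t,x)$. So by (4) all coordinates of $\nu$ lie in $\mathcal P_{n-1}$, with rational coefficients.

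By (5), $\gamma_0$ sends $(p,\lambda)$ to $(Tp,\lambda T^{-1})$, and $\gamma_1$ sends it to $(p,\lambda+\beta_0(p,\cdot))$. Thus $\nu\circ\gamma_i=A_i\nu+m_i$, where
$$A_0(a,\lambda)=(Ta,\lambda T^{-1}),\qquad m_0=(Te_g-e_g,\,0),$$
$$A_1(a,\lambda)=(a,\lambda+\beta_0(a,\cdot)),\qquad m_1=(0,\,\beta_0(e_g,\cdot)).$$
These data are integral, and the $A_i$ are symplectic. The map $A_0$ preserves $\sigma$ because $\Delta w\in2P$, and $A_1$ preserves it by (10). Lemma 1 gives a family of genus $g$.

*Step 3: the potential.* For fixed $q$,
$$(d\lambda)(q)=I\bigl(\beta(dp,q)\bigr)+\beta(p,q)\big|_{t=x}\,dy.$$
Now put $q=p$. Since $\beta$ is symmetric and $\beta(p,p)|_{t=x}=F(0,0)=0$, we get $(d\lambda)(p)=\lambda(dp)$. Hence
$$\omega(\nu,d\nu)=\lambda(dp)-(d\lambda)(p-e_g)=(d\lambda)(e_g)=2\,dL.$$

*Step 4: exactness.* We have $\sigma(m_0)=0$. By (10), $\sigma(m_1)=\beta_0(e_g,w)\equiv\beta_0(e_g,e_g)=F_{00}=0$. Moreover,
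$$\omega(m_0,A_0\nu)=\lambda(T^{-1}e_g)-\lambda(e_g)=2(L\circ\gamma_0-L),$$
$$\omega(m_1,A_1\nu)=\beta_0(e_g,p-e_g)=\beta_0(p,e_g)=2(L\circ\gamma_1-L).$$
So (3) holds with $\chi_{\gamma_0}=\chi_{\gamma_1}=0$.

*Step 5: the family is reduced.* The functions $1,e_1(-x),\dots,e_g(-x)$ are independent. So it suffices to show that if $q\in P\otimes\mathbb Q$ and $\lambda(q)$ is a polynomial in $x$, then $q=0$.

Invariance under every $\delta_k$ gives $\beta(p,q)(k)=0$ for all $k\in\mathbb Z$, so $\beta(p,q)=0$. The translates of $e_g$ span the polynomials of degree at most $g$, so $q$ lies in the radical of $\beta$. This radical is stable under $\Delta$, so if it is nonzero it contains $1$. But $\beta(e_g,1)=\sum_iF_{ig}e_i\neq0$. ∎

The choice $F=s_1+s_2$ gives $L=\ell_2+\frac12xy$, with the spin structure of [FN]. The choice $F=s_1s_2$ gives the trilogarithm family of the introduction.

**Proof of existence in Theorem A.** Take $F$ supported on $i+j=n-1$ with $i,j\le g$, and write $d=d(n,g)$. If $n$ is even, (9) shows that Type I gives every nonzero multiple of $d$.

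Let $n=2h+1$. Put $M=\frac12\binom{2h}h$, and let $d'$ be the gcd of the noncentral binomial coefficients in the range. Then $d=\gcd(M,d')$.

Type I gives all nonzero multiples of $\gcd(2M,d')$. These include the even multiples of $d$, and all multiples of $d$ if $M/d$ is even. Type II gives $M+2d\mathbb Z$, which is the set of odd multiples of $d$ if $M/d$ is odd.

Finally, (8) tends to $0$ as $z\to0$ on the principal branch. ∎

## 5. Sharpness

**Proof of Theorem B.** By (3), the span of $1$, $L$ and the coordinates of $\nu$ is stable under $\pi_1U$. So the span $V$ of the translates of $L$ has dimension at most $2g+2$.

The augmentation ideal $J\subset\mathbb Z[\pi_1U]$ lowers weight, so it acts nilpotently on $V$. The spaces $VJ^k$ therefore decrease strictly until they vanish.

The image of $\pi_1U$ has finite index in $\Gamma$, so it contains $\gamma_0^N$ and $\gamma_1^N$ for some $N$. Hence $\zeta_n$ is the image of an element $\zeta$ of the $n$th term of the lower central series of $\pi_1U$, and $\zeta-1\in J^n$. By (7), $L\circ\zeta-L=cN^n\ne0$. So $VJ^n\neq0$, and $n+1\le\dim V\le2g+2$. ∎

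**Proof of necessity in Theorem A.** Since $d(n,g)$ divides $d(n,g')$ for $g'\le g$, we may assume that the genus is exactly $g$.

Give $V=\mathbb Z\oplus H\oplus\mathbb Z$ the symplectic form
$$\Omega\bigl((r,v,k),(r',v',k')\bigr)=\omega(v,v')+kr'-rk',$$
and put $\hat\nu=(1,\nu,2L)$. By (3) and exactness, $\hat\nu\circ\gamma=\rho(\gamma)\hat\nu$, where
$$\rho(\gamma)(r,v,k)=\bigl(r,\ A_\gamma v+rm_\gamma,\ k+\omega(m_\gamma,A_\gamma v)+rk_\gamma\bigr)$$
for some $k_\gamma\in\mathbb Z$. These maps preserve $\Omega$.

The coordinates of $\hat\nu$ are independent over $\mathbb Q$. Indeed, the family is reduced, and $\zeta_n$ moves $L$ but fixes $\nu$. It follows that $\rho$ is a representation, and that any element of $\mathbb Z[\Gamma]$ that kills $\mathcal P_n$ also kills $V$.

Put $G=\rho(\gamma_0)$, $D=G^{-1}-1$ and $N_k=\rho(\delta_k)-1$. Let $J$ be the augmentation ideal of $\mathbb Z[\Gamma]$. Section 3 gives
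$$\rho(J^{n+1})=0,\qquad N_jN_k=0\quad\text{for all }j,k.$$
The adjoint of $N_k$ is $-N_k$. So $\Lambda=\sum_kN_kV_{\mathbb Q}$ is isotropic and $G$-stable, and $\Lambda^\perp=\bigcap_k\ker N_k$. The space $V_{\mathbb Q}/\Lambda^\perp$ has dimension at most $g+1$, and $D$ is nilpotent on it. Therefore $N_0D^{g+1}=0$.

Let $f=(1,0,0)$, and define integers $F_{ij}=\Omega(N_0D^if,D^jf)$. They are symmetric in $i,j$, and they vanish if $i>g$. They also vanish if $i+j\ge n$, because $F_{ij}=\Omega\bigl((G-1)^jN_0D^if,f\bigr)$.

Take $N=1$ in (7). Independence gives $A_{\zeta_n}=1$ and $m_{\zeta_n}=0$, so $\rho(\zeta_n)f=f+(0,0,2c)$. On the other hand, $N_jN_k=0$ gives $\rho(\zeta_n)=1+(\mathrm{Ad}_G-1)^{n-1}N_0$.

Pairing with $f$ shows that $2c$ is the $(n-1)$st finite difference at $0$ of
$$k\longmapsto\Omega(N_0G^{-k}f,G^{-k}f)=\sum F_{ij}\,e_i(k)e_j(k).$$
So $c$ is given by (9), with symmetric integers $F_{ij}$ supported on $i,j\le g$. Hence $c\in d(n,g)\mathbb Z$. ∎

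## 6. Functional equations and 3-manifolds

For Theorem C, apply Proposition 2 to
$$F=\begin{cases}(s_1s_2)^{h-1}(s_1+s_2),&n=2h,\\ (s_1s_2)^{h-1}\bigl(hs_1^2+2(h+1)s_1s_2+hs_2^2\bigr),&n=2h+1.\end{cases}$$
For every integer $k$, the value $F(k,k)$ is even and is congruent to $\sum F_{ii}e_i(k)$ modulo $2$. So $F$ has Type I. The genus is $\lceil n/2\rceil$, and $c=\frac12(n-1)!\,F(1,1)\ne0$.

Write
$$F=\sum_{k+l=n-1}\kappa_k\,\frac{s_1^k(-s_2)^l}{k!\,l!}.$$
The nonzero $\kappa_k$ are proportional to $(1,-1)$ or to $(1,-2,1)$. The property we need is $\sum\kappa_k=0$.

Let primes and double primes denote values at two points of $\widetilde B$, and put
$$K_{kl}=(I''-I')\left(\frac{(t-x')^k(x''-t)^l}{k!\,l!}\right).$$
Then $\sum\kappa_kK_{kl}=\lambda''(p')-\lambda'(p'')$. By (11), this reads
$$\sum_{k+l=n-1}\kappa_kK_{kl}=2L''-2L'-\omega(\nu',\nu'').\tag{12}$$

An index $j$ will denote pullback by the lift of $f_j$. Choose a smooth projective compactification of $U$, and let $v_D$ be the order along a boundary prime divisor $D$. The $v_D$ separate the elements of $E$. Since they are winding numbers, $E$ injects into $H^1(U;\mathbb Q)$.

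### 6.1. Proof that (b) implies (a)

Write $\nu_f=(\nu_j)_j$. If $\alpha\in H_1(\partial W;\mathbb Z)$ dies in $W$, then $N\langle(\nu_f(u),\nu_f(u_0)),\alpha\rangle$ is an integer, so it does not depend on $u$. Hence $(\nu_f(u)-\nu_f(u_0),0)$ lies in the image of $H^1(W;\mathbb C)$, which is isotropic. Thus
$$\sum_j\varepsilon_j\,\omega\bigl(\nu_j(u')-\nu_j(u_0),\ \nu_j(u'')-\nu_j(u_0)\bigr)=0.$$
By (12), the function $\mathcal K=\sum_j\varepsilon_j\sum_k\kappa_kK^j_{kl}$ then satisfies
$$\mathcal K(u_0,u')+\mathcal K(u',u'')=\mathcal K(u_0,u'').$$

Now $K^j_{kl}$ is the iterated integral of the word $(dx_j)^k\,dy_j\,(dx_j)^l$. So $\mathcal K$ is an iterated integral of length $n$ that defines a homomorphism $\pi_1U\to\mathbb C$. It therefore vanishes on every product $(g_1-1)\cdots(g_n-1)$ with $g_i\in\pi_1U$.

On such a product, an iterated integral $\int\theta_1\cdots\theta_n$ has the value $\prod_i\int_{g_i}\theta_i$ [Ch]. We conclude that $\sum\kappa_k\Phi_k=0$ in $E^{\otimes n}$, where
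$$\Phi_k=\sum_j\varepsilon_j\,f_j^{\otimes k}\otimes(1-f_j)\otimes f_j^{\otimes(n-1-k)}.$$

The linear relations among the $\Phi_k$ form a subrepresentation of the permutation representation $\mathbb Q^n$ of $S_n$. It contains the nonzero vector $\kappa$ of sum zero. The sum-zero representation is irreducible, so every sum-zero vector is a relation. In particular $\Phi_{n-1}=\Phi_{n-2}$, which is $(Z_n)$. ∎

### 6.2. A rigidity lemma

The converse needs an identity in a tensor product over $\mathbb Q$. Periods with values in such tensor products were introduced by Bloch in weight two and by Goncharov in general [Go]. We prove what we need directly.

Let $R$ be the $\mathbb C$-algebra of functions on $\widetilde U$ generated by the $x_j$ and the $I_j(h)$. From now on, $r'=r\otimes1$ and $r''=1\otimes r$ in $R\otimes_{\mathbb Q}R$. The definition of $K^j_{kl}$ makes sense in this ring. So does the derivation of (12), since all structure constants are rational.

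Put $X_j=x_j''-x_j'$ and $Y_j=y_j''-y_j'=K^j_{00}$. Call the elements of $\mathbb C\otimes_{\mathbb Q}\mathbb C$ *constant*. They form the common kernel of $d'=d\otimes1$ and $d''=1\otimes d$. Differentiation and the binomial theorem give
$$d''K_{kl}=K_{k,l-1}\,dx''\ \ (l\ge1),\qquad d''K_{k0}=\frac{X^k}{k!}\,dy'',\qquad\sum_{k+l=m}K_{kl}=\frac{X^mY}{m!}.\tag{13}$$
Exchanging the two tensor factors sends $K_{kl}$ to $(-1)^{k+l+1}K_{lk}$.

Put $a_{jD}=v_D(f_j)$ and $b_{jD}=v_D(1-f_j)$. Since the $v_D$ span $E^*$, there are 1-forms $\theta_D$ such that, for all $j$,
$$dx_j=\sum_Da_{jD}\theta_D,\qquad dy_j=\sum_Db_{jD}\theta_D.$$

For each $D$, take a small disc with coordinate $\xi$, transverse to $D$ at a general point. Slit it and lift it to $\widetilde U$. There every element of $R$ lies in $\mathbb C\{\xi\}[\log\xi]$, because this ring is closed under integration against $d\xi/\xi$.

Setting $\xi=0$ and $\log\xi=0$ gives a $\mathbb C$-algebra homomorphism $R\to\mathbb C$. Let $\lim_D$ be its tensor square. It is a ring homomorphism that fixes constants.

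**Lemma 3.**

1. *If $a_{jD}>0$, then $\lim_DK^j_{kl}=0$.*
2. *If $a_{jD}<0$, then $\lim_DK^j_{kl}=\lim_DX_j^{k+l+1}/(k+l+1)!$.*
3. *In all cases, $Q_{jD}:=b_{jD}X_j-a_{jD}Y_j$ satisfies $\lim_DQ_{jD}=0$.*

*Proof.* In cases 1 and 2, $f_j$ tends to $0$ or $\infty$. Put $\delta=0$ or $1$ respectively. Then $dy-\delta\,dx$ is holomorphic at that puncture. So on the relevant sheet
$$I(h)=\delta\int_0^xh(t)\,dt+\mu(h)+\text{remainder},$$
where $\mu\colon\mathbb Q[t]\to\mathbb C$ is linear. The remainder is a polynomial in $x$ whose coefficients are holomorphic and vanish at the puncture.

Let $\gamma$ be the local monodromy with $x\circ\gamma=x+1$. Comparing this expansion with (6) gives
$$\mu(\Delta h)=\delta\int_0^1h(t)\,dt-\mu_\gamma(h)\in\mathbb Q.$$
Since $\Delta$ is surjective on $\mathbb Q[t]$, the functional $\mu$ has rational values. It therefore cancels in $I''-I'$. Statements 1 and 2 now follow from the beta integral.

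For statement 3, if $a_{jD}>0$ then $b_{jD}=0$ and $\lim_DY_j=0$. If $a_{jD}<0$ then $b_{jD}=a_{jD}$ and $\lim_DY_j=\lim_DX_j$. If $a_{jD}=0\neq b_{jD}$, then $x_j$ tends to an integer, so $\lim_DX_j=0$. Otherwise $Q_{jD}=0$. ∎

**Lemma 4.** *Suppose $(Z_n)$ holds, with arbitrary integer coefficients $\varepsilon_j$. Then:*

*(i) $S_D:=\sum_j\varepsilon_jX_j^{n-2}Q_{jD}$ vanishes for every $D$.*

*(ii) $\mathcal K:=\sum_j\varepsilon_j\sum_{k+l=n-1}\kappa_kK^j_{kl}$ is constant for every $\kappa\in\mathbb Q^n$ of sum zero.*

*Proof.* We use induction on $n\ge2$. If $n\ge3$, applying $v_D$ to the first tensor factor shows that the coefficients $\varepsilon_ja_{jD}$ satisfy $(Z_{n-1})$.

(i) We have $d''S_D=\sum_Cs_C\theta_C''$ and $d'S_D=-\sum_Cs_C\theta_C'$, summed over boundary divisors $C$, where
$$s_C=\sum_j\varepsilon_j\Bigl[(n-2)a_{jC}X_j^{n-3}Q_{jD}+X_j^{n-2}(a_{jC}b_{jD}-a_{jD}b_{jC})\Bigr].$$
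For $n=2$ the first term is absent, and $s_C=0$ by $(Z_2)$. For $n\ge3$, use
$$X_j(a_{jC}b_{jD}-a_{jD}b_{jC})=a_{jC}Q_{jD}-a_{jD}Q_{jC}.$$
Then $s_C=0$ by (i) in weight $n-1$. So $S_D$ is constant, and $S_D=\lim_DS_D=0$ by Lemma 3.

(ii) For $0\le k\le n-2$ put $\tilde\kappa_k=\kappa_k+\kappa_{n-1}/(n-1)$. These numbers have sum zero. By (13),
$$d''\mathcal K=\sum_D\Bigl(\mathcal K_D+\frac{\kappa_{n-1}}{(n-1)!}S_D\Bigr)\theta_D'',\qquad\mathcal K_D=\sum_j\varepsilon_ja_{jD}\sum_{k+l=n-2}\tilde\kappa_kK^j_{kl}.$$
If $n=2$, then $\tilde\kappa=0$ and $\mathcal K_D=0$.

If $n\ge3$, then $\mathcal K_D$ is constant by induction, so it equals $\lim_D\mathcal K_D$. Whenever $a_{jD}\neq0$, Lemma 3 shows that $\lim_DK^j_{kl}$ depends only on $k+l$. Since $\sum\tilde\kappa_k=0$, we again get $\mathcal K_D=0$.

With (i), this gives $d''\mathcal K=0$. Exchanging the tensor factors reverses $\kappa$ up to an overall sign, so also $d'\mathcal K=0$. ∎

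### 6.3. Proof that (a) implies (b)

Let $S=\Sigma_f\sqcup-\Sigma_f$, and let $A$ be the $\mathbb Q$-vector space $R/\mathbb Q$. The class $(\nu_f,\nu_f(u_0))\in H^1(S;R)$ defines a map $S\to K(A,1)$.

The image of $[S]$ in $H_2(K(A,1);\mathbb Z)=\Lambda^2A\subset A\otimes A$ is given by the cup square of this class. It equals $\sum\varepsilon_j\omega(\nu_j',\nu_j'')$ minus the value of this expression at $(u_0,u_0)$. The elements $L_j'$ and $L_j''$ vanish in $A\otimes A$. So by (12) and Lemma 4(ii), the image of $[S]$ is zero.

Since $A/2A=0$, the Atiyah–Hirzebruch spectral sequence embeds $\Omega_2^{\rm spin}(K(A,1))$ in $\Omega_2^{\rm spin}(\mathrm{pt})\oplus\Lambda^2A$. The surface $S$ is a spin boundary, so both components of our bordism class vanish. Hence $S=\partial W$ for a compact spin manifold $W$ over which the $A$-valued class extends.

Lift the extension through a $\mathbb Q$-linear section $A\to R$. This gives a class $\Xi\in H^1(W;R)$ with
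$$\Xi|_S=(\nu_f,\nu_f(u_0))+r,\qquad r\in H^1(S;\mathbb Q).$$
Choose $N$ such that $Nr$ is integral. The flat connection with log-holonomy $N\Xi(u)$ extends $\eta_u^{\otimes N}\sqcup\eta_{u_0}^{\otimes N}$. This completes the proof of Theorem C. ∎

To recover the functional equation, apply [FN, Theorem 3.9(iii),(iv)] to the flat connections $N\Xi(u)$ on the trivial bundle over $W$. Their Chern–Simons invariant is a flat section, and it equals the boundary trivialization. By (1),
$$\sum_j\varepsilon_j\bigl(L_j+\tfrac12\omega(r_j,\nu_j)\bigr)=\text{const},$$
where $r_j$ is the component of $r$ on the $j$th surface of $\Sigma_f$. By (8), this expresses $\sum\varepsilon_j\mathrm{Li}_n(f_j)$ as a polynomial in logarithms and polylogarithms of lower weight.

## 7. Proof of Theorem D

The algebra $\mathcal H$ is closed under integration against $dx$ and $dy$, and $d\mathcal H\subset\mathcal H\,dx+\mathcal H\,dy$. By (1), it has the stated closure property.

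For minimality, fix a word $w\in\{0,1\}^n$ with $n\ge2$. Let $I_w$ be the corresponding iterated integral from a base point, with $0$ standing for $dx$ and $1$ for $dy$. By induction on $n$, it suffices to find an exact family with log-holonomies in $\mathcal H_{n-1}$ whose potential is $-I_w$ plus a polynomial in elements of $\mathcal H_{n-1}$.

Use matrices indexed by $0,\dots,n$, and put $N_i=\sum_{j:\,w_j=i}E_{j-1,j}$, where the $E_{j-1,j}$ are matrix units. For strictly upper triangular constant matrices $C_0,C_1$, let $M$ solve $dM=M(C_0dx+C_1dy)$ with $M=1$ at the base point.

The $k$th superdiagonal of the monodromy along $\gamma_i$ equals that of $C_i$, plus terms involving only lower superdiagonals of $C_0,C_1$. As in the classical unipotent Riemann–Hilbert problem, we can therefore choose the $C_i$ one superdiagonal at a time so that $M\circ\gamma_i=(1+N_i)M$. The first superdiagonal of $C_i$ is then $N_i$.

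Write the last column of $M$ as $(v,a,1)^{\mathsf T}$ and the first row of $M^{-1}$ as $(1,\lambda,*)$. The $n-1$ entries of each of $a$ and $\lambda$ lie in $\mathcal H_{n-1}$, and $v\in I_w+\mathcal H_{n-1}$. The corner entry of $M^{-1}dM$ gives
$$dv+\lambda\,da=\alpha_0dx+\alpha_1dy$$
for constants $\alpha_0,\alpha_1$.

Take $\nu=(a,\lambda)$ on the lattice $\mathbb Z^{n-1}\oplus(\mathbb Z^{n-1})^*$, with $\omega$ as in (11) and $\sigma(a,\lambda)=\lambda a$. Put $L_0=-v-\frac12\lambda a$. Then
$$d(L_0+\alpha_0x+\alpha_1y)=\tfrac12\omega(\nu,d\nu).$$

Write $1+N_i$ in blocks of sizes $1,n-1,1$:
$$1+N_i=\begin{pmatrix}1&r&0\\0&G&m\\0&0&1\end{pmatrix}.$$
Then $\gamma_i$ sends $(v,a,\lambda)$ to $(v+ra,\ Ga+m,\ (\lambda-r)G^{-1})$. So $A_i(a,\lambda)=(Ga,\lambda G^{-1})$, which preserves $\omega$ and $\sigma$, and $m_i=(m,-rG^{-1})$. Moreover,
$$L_0\circ\gamma_i-L_0=-\tfrac12\bigl(ra+\lambda G^{-1}m\bigr)+\tfrac12rG^{-1}m\equiv\tfrac12\omega(m_i,A_i\nu)+\tfrac12\sigma(m_i)\pmod{\mathbb Z}.$$
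Thus $\chi_{\gamma_i}=\alpha_i$ in (3).

Add two orthogonal summands $\mathbb Z\oplus\mathbb Z^*$ of the same form, with trivial linear monodromy and with log-holonomies $(x,-\alpha_0)$ and $(y,-\alpha_1)$. They add $-\frac12(\alpha_0x+\alpha_1y)$ to the potential and $-\alpha_i$ to $\chi_{\gamma_i}$.

Lemma 1 now gives an exact family of genus $n+1$, with log-holonomies in $\mathcal H_{n-1}$ and potential
$$-v-\tfrac12\lambda a+\tfrac12(\alpha_0x+\alpha_1y).$$
This has the required form. ∎
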